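\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Exact Khinchin constants for Steinhaus polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant in the $L_2-L_q$ Khinchin-type inequality for polynomials of degree $m$ in independent Steinhaus random variables, for every $m$ and every real $q>2$. It equals $\Gamma(1+mq/2)^{1/q}/\sqrt{m!}$. More generally, we determine the best constant in Bayart's $L_p-L_q$ inequality for every even $p$ and every real $q>p$. We also obtain the best $L_1-L_2$ constant for quadratic polynomials, the best $L_2-L_4$ constant for Steinhaus sums in complex Banach spaces, and a sharp entropy bound.
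\end{abstract}

\maketitle

\section{Introduction and the main result}

\begin{center}
\begin{tikzpicture}[scale=0.85, >=stealth]
\draw[gray, dashed] (0,0) circle (1);
\draw[->] (1.5,0) -- node[above] {$P$} (2.7,0);
\draw[blue!60, thick, shift={(4.8,0)}] plot[domain=0:360, samples=240]
({cos(\x)+0.7*cos(2*\x)+0.5*cos(4*\x)},{sin(\x)+0.7*sin(2*\x)+0.5*sin(4*\x)});
\end{tikzpicture}
\end{center}

Evaluate a polynomial of a given degree at independent random phases. By what factor can its $L_q$-norm exceed its $L_2$-norm, if the number of variables is unlimited?

To fix the notation, let $\xi_1,\xi_2,\dots$ be independent Steinhaus random variables, each uniform on the boundary $\T$ of the unit disc $\D\subset\C$. For a polynomial
\[
P(z)=\sum_{|\alpha|\le m}c_\alpha z^\alpha,\qquad z\in\C^n,
\]
and $p>0$, put $\|P\|_p=(\E|P(\xi_1,\dots,\xi_n)|^p)^{1/p}$. All polynomials in this paper are holomorphic, and $\|\cdot\|_p$ also denotes the $L_p$-norm of a random variable. Given $m\ge1$ and $0<p<q<\infty$, let $B_m(p,q)$ be the least constant such that
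\begin{equation}\label{eq:B}
\|P\|_q\le B_m(p,q)\|P\|_p
\end{equation}
for all $n$ and all $P$ of degree at most $m$. Restricting to $m$-homogeneous polynomials does not change this constant, because $z_0^mP(z/z_0)$ has the same norms as $P$. By Bohr's correspondence, it is also the best constant for the $\mathcal H^p$ and $\mathcal H^q$ norms of Dirichlet polynomials supported on integers with at most $m$ prime factors, counted with multiplicity (see \cite{DP}).

Finiteness of $B_m(p,q)$ is a consequence of hypercontractivity. Extending estimates from \cite{Bo, BBEM} with the aid of Weissler's theorem \cite{We}, Bayart \cite{Ba} proved that
\begin{equation}\label{eq:Bayart}
B_m(p,q)\le (q/p)^{m/2}.
\end{equation}
This bound is a standard tool for Dirichlet series, Bohnenblust--Hille inequalities and Bohr radii, see e.g.\ \cite{BPS, DP}.

A lower bound comes from the central limit theorem. Let $Z$ be a standard complex Gaussian random variable, so that $\E|Z|^s=\Gamma(1+s/2)$. The sums $n^{-1/2}(\xi_1+\dots+\xi_n)$ converge to $Z$ in distribution and have bounded moments of every order. Testing \eqref{eq:B} on their $m$-th powers gives
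\begin{equation}\label{eq:lower}
B_m(p,q)\ge G_m(p,q):=\frac{\|Z^m\|_q}{\|Z^m\|_p}
=\frac{\Gamma(1+mq/2)^{1/q}}{\Gamma(1+mp/2)^{1/p}}.
\end{equation}
Kwapie\'n obtained the same lower bound among polynomials affine in each variable, and Defant and Masty\l o \cite{DM} concluded that the base $\sqrt{q/p}$ in \eqref{eq:Bayart} is optimal. The problem is to locate $B_m(p,q)$ between \eqref{eq:lower} and \eqref{eq:Bayart}.

For $m=1$ this is the question about sharp Khinchin constants for Steinhaus sums. Sawa \cite{Sa} showed that $B_1(1,2)=2/\sqrt\pi$. K\"onig and Kwapie\'n \cite{KK} and, independently, Baernstein and Culverhouse \cite{BC} proved that $B_1(2,q)=G_1(2,q)$ for all real $q>2$. The values $B_1(p,2)$ were found in \cite{KK, Ko}. They are Gaussian too, unless $p$ is below a threshold close to $0.48$.

Much less is known in higher degrees. Defant and P\'erez \cite{DP} conjectured that for $1\le p<q$,
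\begin{equation}\label{eq:DP}
B_m(p,q)\le m^{\frac1{2q}-\frac1{2p}}(q/p)^{m/2},
\end{equation}
which is the order of $G_m(p,q)$, and treated the case when $p$ and $q$ are powers of two with $p \ge 2$. The recent preprint \cite{HKB} establishes this order for $1\le p\le2$ and even $q$, and determines $B_m(p,q)$ exactly when $p$ is even and $q$ is an integer multiple of $p$. At such exponents both moments are polynomials in the coefficients of $P$ and their conjugates. As far as we know, no value of $B_m(2,q)$ with $m\ge2$ and $q$ not an even integer has been identified. We find all of them.

\begin{theorem}\label{thm:main}
Let $m\ge1$, let $p$ be a positive even integer and let $q>p$ be real. Then $B_m(p,q)=G_m(p,q)$. In particular, for every real $q\ge2$ and every polynomial $P$ of degree at most $m$, in any number of variables,
\begin{equation}\label{eq:main}
\|P\|_q\le\frac{\Gamma(1+mq/2)^{1/q}}{\sqrt{m!}}\,\|P\|_2,
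\end{equation}
and the constant is optimal.
\end{theorem}

Section \ref{sec:proof} contains the proof. In Section \ref{sec:low}, a separate argument gives $B_2(1,q)$ for all $q\ge2$, along with sharp inequalities for coefficients in Banach spaces. In Section \ref{sec:entropy} we pass to the limit $q\downarrow2$ to get a sharp entropy bound, and we say which cases of the problem are left open.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Overview}
By \eqref{eq:lower}, only the upper bound has to be proved, and it is enough to prove \eqref{eq:main}. Indeed, if $p=2k$, then \eqref{eq:main} for the polynomial $P^k$ and the exponent $q/k$ yields
\[
\|P\|_q^k=\|P^k\|_{q/k}\le G_{km}(2,q/k)\|P^k\|_2=G_m(p,q)^k\|P\|_p^k.
\]
So we fix $q>2$ and an $m$-homogeneous polynomial $P$.

For linear forms, the Steinhaus variables can be exchanged for Gaussians one at a time \cite{BC}. The obstacle in higher degrees is the presence of powers. The substitution $\xi^l\mapsto Z^l$ inflates the $L_2$-norm, while $\xi^l\mapsto Z^l/\sqrt{l!}$ may decrease the $L_q$-norm (see Remark \ref{rem:naive}). We get around this by using $m$ Gaussians for each Steinhaus variable.

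\emph{Step I: Lifting.} We regard the circle as the curve $(z,z^2,\dots,z^m)$, $z \in \T$, in $\C^m$. We extend $P$ from the product of $n$ such curves to a polynomial on $(\C^m)^n$ whose $L_2$-norm for a suitable Gaussian measure is exactly $\|P\|_2$. The Gaussian $L_q$-norm of the extension is controlled by a theorem of Lieb and Solovej \cite{LS}.

\emph{Step II: Induction.} We show that passing from the curves to the Gaussian measure cannot decrease the $L_q$-norm. This is proved for arbitrary polynomials on $(\C^m)^n$, so that it reduces to $n=1$. In that case we run an Ornstein--Uhlenbeck flow in which the $k$-th coordinate evolves at rate $k$. With these rates, the sign of the derivative is given by a weighted inequality of Carleman type.

\subsection{Specifics}
Let $Z_1,\dots,Z_m$ be independent copies of $Z$ and set
\[
\mu(z)=(z,z^2,\dots,z^m),\qquad W=(Z_1,\sqrt2Z_2,\dots,\sqrt mZ_m).
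\]
Define polynomials $h_l$ on $\C^m$ by
\[
\exp\Big(\sum_{k=1}^m\frac{w_k}{k}t^k\Big)=\sum_{l\ge0}h_l(w)t^l,
\]
that is,
\begin{equation}\label{eq:h}
h_l(w)=\sum_{\beta_1+2\beta_2+\dots+m\beta_m=l}\ \prod_{k=1}^m\frac{w_k^{\beta_k}}{k^{\beta_k}\beta_k!}.
\end{equation}
For instance, $h_0=1$, $h_1=w_1$ and, if $m \ge 2$, $h_2=\frac12(w_1^2+w_2)$. These are the classical expressions for the complete symmetric functions in terms of power sums. For $l \le m$, the variables $h_l(W)$ are known as limits of secular coefficients of random unitary matrices \cite{DG} and as coefficients of the holomorphic multiplicative chaos \cite{NPS}. We need two standard properties.

\begin{lemma}\label{lm:h}
We have $h_l(\mu(z))=z^l$ for $0\le l\le m$, and the random variables $h_0(W),\dots,h_m(W)$ are orthonormal.
\end{lemma}

\begin{proof}
The first assertion follows from
\[
\exp\Big(\sum_{k\le m}(zt)^k/k\Big)=(1-zt)^{-1}+O(t^{m+1}).
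\]
The monomials $W^\beta$ are orthogonal, with $\E|W^\beta|^2=\prod_kk^{\beta_k}\beta_k!$. Different $h_l$ have no monomial in common, so the $h_l(W)$ are orthogonal. By \eqref{eq:h},
\[
\E|h_l(W)|^2=\sum_{\beta_1+2\beta_2+\dots+m\beta_m=l}\ \prod_{k=1}^m\frac1{k^{\beta_k}\beta_k!}=h_l(\mu(1))=1.\qedhere
\]
\end{proof}

The lift of $P=\sum_{|\alpha|=m}c_\alpha z^\alpha$ is the polynomial
\[
\widetilde P(w^{(1)},\dots,w^{(n)})=\sum_{|\alpha|=m}c_\alpha\prod_{j=1}^nh_{\alpha_j}(w^{(j)}),\qquad w^{(j)}\in\C^m.
\]
Let $W^{(1)},\dots,W^{(n)}$ be independent copies of $W$, and let $Y=\widetilde P(W^{(1)},\dots,W^{(n)})$. Lemma \ref{lm:h} gives
\begin{equation}\label{eq:lift}
\widetilde P(\mu(z_1),\dots,\mu(z_n))=P(z),\qquad
\|Y\|_2^2=\sum_\alpha|c_\alpha|^2=\|P\|_2^2.
\end{equation}

Call a polynomial $Q$ on $\C^N$ \emph{weighted homogeneous of degree $m$} if there are positive integers $d_1,\dots,d_N$ such that $\sum_id_i\beta_i=m$ for each monomial $x^\beta$ occurring in $Q$. Give the $k$-th coordinate of every $w^{(j)}$ the weight $k$. Then \eqref{eq:h} shows that $Y$ is a weighted homogeneous polynomial of degree $m$ in $nm$ independent copies of $Z$.

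\begin{lemma}\label{lm:gauss}
Let $Q$ be a weighted homogeneous polynomial of degree $m$ on $\C^N$ and let $X$ be a vector of $N$ independent copies of $Z$. For $q>2$,
\[
\|Q(X)\|_q\le G_m(2,q)\|Q(X)\|_2.
\]
\end{lemma}

\begin{proof}
We use the generalised Wehrl inequality of Lieb and Solovej \cite[Theorem 2.1]{LS}. It says that if $\psi$ is a unit vector in the symmetric subspace of $(\C^N)^{\otimes m}$, if $\theta$ is uniform on the unit sphere of $\C^N$ and if $\Phi\colon[0,1]\to\R$ is convex, then
\begin{equation}\label{eq:LS}
\E\,\Phi\big(|\langle\theta^{\otimes m},\psi\rangle|^2\big)\le\E\,\Phi\big(|\theta_1|^{2m}\big).
\end{equation}

Suppose first that all weights equal $1$ and $Q \ne 0$. After scaling, $Q(x)=\langle x^{\otimes m},\psi\rangle$ for such a $\psi$. The choices $\Phi(t)=\pm t$ and $\Phi(t)=t^{q/2}$ give
\[
\E|Q(\theta)|^2=\E|\theta_1|^{2m},\qquad \E|Q(\theta)|^q\le\E|\theta_1|^{mq}.
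\]
Write $X=|X|\theta$ with $\theta$ independent of $|X|$. By homogeneity, $\|Q(X)\|_2=\|Z^m\|_2$ and $\|Q(X)\|_q\le\|Z^m\|_q$, as required.

For general weights, take independent copies $Z_{i,j}$ of $Z$ and let
\[
X_i^{(M)}=\frac1{\sqrt{M\,d_i!}}\sum_{j=1}^MZ_{i,j}^{d_i},\qquad 1\le i\le N.
\]
Then $Q(X^{(M)})$ is an ordinary $m$-homogeneous polynomial in the $Z_{i,j}$, so it satisfies the asserted inequality. The variable $Z^d/\sqrt{d!}$ is rotation invariant, has $L_2$-norm $1$ and has finite moments of all orders. Hence $X^{(M)}\to X$ in distribution as $M\to\infty$, and each moment of $X^{(M)}$ stays bounded by the Marcinkiewicz--Zygmund inequality. It follows that $\|Q(X^{(M)})\|_s\to\|Q(X)\|_s$ for $s=2$ and $s=q$, and the inequality passes to the limit.
\end{proof}

\begin{remark}\label{rem:naive}
Here is why we do not simply use the isometry $\xi^l\mapsto Z^l/\sqrt{l!}$. It sends $1+\varepsilon\xi-\varepsilon^2\xi^2/\sqrt2$ to $1+\varepsilon Z-\varepsilon^2Z^2/2$. Squaring these polynomials, we find that their fourth absolute moments are
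\[
1+4\varepsilon^2+(\sqrt2-1)^2\varepsilon^4+O(\varepsilon^6)
\qquad\text{and}\qquad
1+4\varepsilon^2+O(\varepsilon^6),
\]
respectively. Thus the $L_4$-norm decreases for small $\varepsilon>0$.
\end{remark}

\subsection{Induction}
We still have to compare $\|P\|_q$ with $\|Y\|_q$. The following comparison is the main new ingredient. It requires no assumption on the degree or homogeneity of the polynomial.

\begin{theorem}\label{thm:comp}
Let $q\ge2$. For every $n\ge1$ and every polynomial $F$ on $(\C^m)^n$,
\begin{equation}\label{eq:comp}
\E|F(\mu(\xi_1),\dots,\mu(\xi_n))|^q\le\E|F(W^{(1)},\dots,W^{(n)})|^q.
\end{equation}
\end{theorem}

Together with \eqref{eq:lift} and Lemma \ref{lm:gauss}, it gives
\[
\|P\|_q\le\|Y\|_q\le G_m(2,q)\|Y\|_2=G_m(2,q)\|P\|_2,
\]
which is \eqref{eq:main}. We state the base case separately.

\begin{lemma}\label{lm:base}
Let $q\ge2$ and let $\xi$ be a Steinhaus variable. For every polynomial $F$ on $\C^m$,
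\[
\E|F(\xi,\xi^2,\dots,\xi^m)|^q\le\E|F(Z_1,\sqrt2Z_2,\dots,\sqrt mZ_m)|^q.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Take the $\xi_j$ independent of the $W^{(j)}$, and suppose that \eqref{eq:comp} holds for $n-1$. Conditionally on $\xi_n$, the inductive hypothesis lets us replace $\mu(\xi_j)$ with $W^{(j)}$ for all $j<n$. Then, conditionally on $W^{(1)},\dots,W^{(n-1)}$, Lemma \ref{lm:base} lets us replace $\mu(\xi_n)$ with $W^{(n)}$. Neither operation decreases the expectation.
\end{proof}

\subsection{The analytic part: Proof of Lemma \ref{lm:base}}
Let $\dd A$ be the area measure on $\D$, normalised to have mass $1$. For $u$ of class $C^2$ near $\overline\D$, Green's formula reads
\begin{equation}\label{eq:green}
\frac{\dd}{\dd t}\Big|_{t=1}\E\,u(t\xi)=\frac12\int_\D\Delta u\,\dd A.
\end{equation}
We shall bound such an area integral by a boundary integral, using the next lemma. Its unweighted case is the Cauchy--Schwarz argument from Carleman's proof of the isoperimetric inequality \cite{Ca}. Throughout, $|f|^0$ means $1$.

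\begin{lemma}\label{lm:carleman}
Let $s\ge0$ and let $f,f_1,\dots,f_m$ be polynomials in one variable. Then
\[
\int_\D|f(z)|^s\Big|\sum_{k=1}^mz^{k-1}f_k(z)\Big|^2\dd A(z)
\le\E\Big[|f(\xi)|^s\sum_{k=1}^m|f_k(\xi)|^2\Big].
\]
\end{lemma}

\begin{proof}
Let $g_k(z)=\sum_{j\ge0}a_{k,j}z^j$, $1\le k\le m$, be holomorphic in $\D$, with $|g_k|$ continuous up to the boundary. The coefficient of $z^l$ in $\sum_kz^{k-1}g_k$ is a sum of at most $l+1$ of the numbers $a_{k,j}$. The monomials are orthogonal in $L_2(\dd A)$ and $\int_\D|z|^{2l}\dd A=\frac1{l+1}$. Therefore, by the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{eq:unweighted}
\begin{split}
\int_\D\Big|\sum_{k=1}^mz^{k-1}g_k\Big|^2\dd A
&=\sum_{l\ge0}\frac1{l+1}\Big|\sum_{k=1}^{\min\{m,l+1\}}a_{k,l+1-k}\Big|^2\\
&\le\sum_{k,j}|a_{k,j}|^2=\E\sum_{k=1}^m|g_k(\xi)|^2.
\end{split}
\end{equation}
This covers $s=0$.

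Now let $s>0$. We may assume that $f\ne0$ and write $f(z)=c\prod_i(z-b_i)$. Form $f^*$ by replacing each factor $z-b_i$ having $|b_i|<1$ with $1-\overline{b_i}z$. Then $f^*$ has no zeros in $\D$, we have $|f|\le|f^*|$ in $\D$, and $|f|=|f^*|$ on $\T$. Choose a holomorphic branch of $(f^*)^{s/2}$ in $\D$ and apply \eqref{eq:unweighted} to $g_k=(f^*)^{s/2}f_k$. This proves the lemma with $f^*$ in place of $f$. Returning to $f$ can only decrease the left hand side, and does not change the right hand side.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:base}]
Put $H=|F|^q$. Since $q\ge2$, this function is of class $C^2$ on $\C^m$, and its derivatives of order at most two grow polynomially. With $\partial_k=\partial/\partial w_k$,
\begin{equation}\label{eq:levi}
\partial_k\bar\partial_kH=\frac{q^2}4|F|^{q-2}|\partial_kF|^2.
\end{equation}
Take $\xi$ independent of $Z_1,\dots,Z_m$. For $r\ge0$ and $\sigma\in[0,\infty)^m$, let
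\[
U(r,\sigma)=\E\,H\big(\mu(r\xi)+V_\sigma\big),\qquad
V_\sigma=(\sqrt{\sigma_1}Z_1,\dots,\sqrt{\sigma_m}Z_m).
\]
By dominated convergence, $U$ is continuous, and it is of class $C^1$ where $r$ and all the $\sigma_k$ are positive. There, Gaussian integration by parts gives the heat equation
\begin{equation}\label{eq:heat}
\frac{\partial U}{\partial\sigma_k}=\E\,(\partial_k\bar\partial_kH)\big(\mu(r\xi)+V_\sigma\big).
\end{equation}
We follow the path
\[
\sigma_k(r)=k(1-r^{2k}),\qquad\varphi(r)=U(r,\sigma(r)),\qquad0\le r\le1.
\]
Since $\varphi(1)=\E H(\mu(\xi))$ and $\varphi(0)=\E H(W)$, it suffices to show that $\varphi'\le0$ on $(0,1)$.

Fix $r\in(0,1)$ and write $V=V_{\sigma(r)}$. For each value of $V$, consider the polynomials
\[
f(z)=F\big(\mu(rz)+V\big),\qquad f_k(z)=kr^k(\partial_kF)\big(\mu(rz)+V\big).
\]
By the chain rule,
\begin{equation}\label{eq:chain}
f'(z)=\sum_{k=1}^mz^{k-1}f_k(z).
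\end{equation}
We have $\Delta|f|^q=q^2|f|^{q-2}|f'|^2$, so \eqref{eq:green} shows that at the point $(r,\sigma(r))$,
\[
r\frac{\partial U}{\partial r}
=\E_V\Big[\frac{\dd}{\dd t}\Big|_{t=1}\E_\xi|f(t\xi)|^q\Big]
=\frac{q^2}2\,\E_V\int_\D|f|^{q-2}|f'|^2\dd A.
\]
Next, $r\sigma_k'(r)=-2k^2r^{2k}$, so \eqref{eq:levi} and \eqref{eq:heat} give
\[
\sum_{k=1}^mr\sigma_k'(r)\frac{\partial U}{\partial\sigma_k}
=-\frac{q^2}2\,\E_V\E_\xi\Big[|f(\xi)|^{q-2}\sum_{k=1}^m|f_k(\xi)|^2\Big].
\]
Adding the last two identities,
\[
r\varphi'(r)=\frac{q^2}2\,\E_V\bigg[\int_\D|f|^{q-2}|f'|^2\dd A-\E_\xi\Big[|f(\xi)|^{q-2}\sum_{k=1}^m|f_k(\xi)|^2\Big]\bigg].
\]
By \eqref{eq:chain} and Lemma \ref{lm:carleman} with $s=q-2$, the expression in the outer brackets is nonpositive for every value of $V$. This proves the lemma, and with it Theorems \ref{thm:comp} and \ref{thm:main}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} holds with the same constant for coefficients in a Hilbert space. If $P_i$ are the coordinates of $P$ in an orthonormal basis, then
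\[
\Big\|\sum_i|P_i|^2\Big\|_{q/2}\le\sum_i\|P_i\|_q^2\le G_m(2,q)^2\sum_i\|P_i\|_2^2.
\]
This is the case $p=2$. For $p=2k$, apply it to $P^{\otimes k}$ with the exponent $q/k$.
\end{remark}

\section{Low moments and Banach space coefficients}\label{sec:low}

Lemma \ref{lm:base} is false for $0<q<2$, as $F(w)=w_1$ shows. Nevertheless, in every degree there is one pair of low exponents, $(2/m,4/m)$, which can be handled by a different method. We combine the Dirichlet principle with an idea of Lata\l a and Oleszkiewicz \cite{LO}, developed further in \cite{KLO}: a symmetry of the function doubles the spectral gap in a Poincar\'e inequality.

\begin{theorem}\label{thm:low}
Let $P$ be a polynomial of degree at most $m$ on $\C^n$ with coefficients in a complex Banach space $(E,\|\cdot\|)$. For $0<p<4/m$,
\[
\E\|P(\xi_1,\dots,\xi_n)\|^{2p}\le\frac4{4-mp}\big(\E\|P(\xi_1,\dots,\xi_n)\|^p\big)^2.
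\]
For $p=2/m$, the resulting constant $2$ is optimal, already for $E=\C$.
\end{theorem}

\begin{proof}
Optimality follows from \eqref{eq:lower}, since $G_m(2/m,4/m)=2^{m/4}$. For the inequality, we may assume that $P$ is $m$-homogeneous, $n\ge2$ and $\dim E<\infty$. Let $(\ell_i)$ be a dense sequence in the unit ball of $E^*$, and set
\[
g_N(z)=\Big(\sum_{i=1}^N|\ell_i(P(z))|^{2N}+N^{-2N}\sum_{j=1}^n|z_j|^{2mN}\Big)^{p/(2N)}.
\]
On $\T^n$ these functions are uniformly bounded and converge pointwise to $\|P\|^p$. It is therefore enough to show, for $g=g_N$ and with expectations taken over $\T^n$, that
\begin{equation}\label{eq:var}
\E g^2-(\E g)^2\le\frac{mp}4\,\E g^2.
\end{equation}
The sum defining $g$ consists of squared moduli of polynomials with no common zero other than $0$. Thus on $\C^n\setminus\{0\}$ the function $g$ is smooth and positive, and $\log g$ is plurisubharmonic. Moreover, $g(\lambda z)=|\lambda|^{mp}g(z)$ for $\lambda\in\C$.

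The last property with $|\lambda|=1$ shows that the Fourier coefficient $\hat g(\alpha)$, $\alpha\in\mathbb Z^n$, vanishes unless $\sum_j\alpha_j=0$. A nonzero $\alpha$ of this kind has $\sum_j|\alpha_j|\ge2$. Hence
\begin{equation}\label{eq:gap}
\E g^2-(\E g)^2\le\frac12\sum_{j=1}^n\sum_\alpha|\alpha_j||\hat g(\alpha)|^2.
\end{equation}

Fix $j$, fix the variables other than $z_j$ on $\T$, and let $v$ be the resulting function of $z_j$. It is smooth on $\C$, because $n\ge2$. Since $\log v$ is subharmonic, $v\Delta v\ge|\nabla v|^2$, and so $\Delta(v^2)\ge4|\nabla v|^2$. Let $\tilde v$ be the harmonic extension of $v|_\T$ to $\D$. The Dirichlet principle and \eqref{eq:green} give
\begin{align*}
\sum_{l\in\mathbb Z}|l||\hat v(l)|^2=\frac12\int_\D|\nabla\tilde v|^2\dd A
&\le\frac12\int_\D|\nabla v|^2\dd A\\
&\le\frac18\int_\D\Delta(v^2)\,\dd A=\frac14\frac{\dd}{\dd t}\Big|_{t=1}\E\,v(t\xi_j)^2.
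\end{align*}
Averaging over the other variables and summing over $j$, we obtain
\[
\sum_{j=1}^n\sum_\alpha|\alpha_j||\hat g(\alpha)|^2
\le\frac14\frac{\dd}{\dd t}\Big|_{t=1}\E\,g(t\xi_1,\dots,t\xi_n)^2=\frac{mp}2\,\E g^2.
\]
In view of \eqref{eq:gap}, this proves \eqref{eq:var}.
\end{proof}

For $m=2$ we get $B_2(1,2)=\sqrt2$, whereas \eqref{eq:Bayart} gives the bound $2$. For $q>2$ we have $B_2(1,q)\le B_2(1,2)B_2(2,q)$, so Theorem \ref{thm:main} and \eqref{eq:lower} yield the following.

\begin{corollary}\label{cor:quad}
For every real $q\ge2$, we have $B_2(1,q)=G_2(1,q)=\Gamma(1+q)^{1/q}$.
\end{corollary}

For $m=1$, Theorem \ref{thm:low} says that the best $L_2-L_4$ Khinchin--Kahane constant for Steinhaus sums equals $2^{1/4}$ in every nonzero complex Banach space. It also bounds the $L_1-L_2$ constant by $2/\sqrt3=1.154\ldots$, to be compared with Sawa's scalar value $2/\sqrt\pi=1.128\ldots$.

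\section{Sharp entropy bounds}\label{sec:entropy}

If $\|P\|_2=1$, then $|P|^2$ is a probability density with respect to the Haar measure on $\T^n$. Inequality \eqref{eq:main} is an optimal dimension-free bound on its R\'enyi divergence from the Haar measure, for every finite order greater than one. Since $q$ may approach $2$, we also get the bound for relative entropy.

\begin{theorem}\label{thm:entropy}
Let $P$ be a polynomial of degree at most $m$ with $\|P\|_2=1$. Then
\[
\E\big[|P|^2\log|P|^2\big]\le m\Big(1+\frac12+\dots+\frac1m-\gamma\Big)-\log m!,
\]
where $\gamma$ is Euler's constant. The right hand side is optimal for every $m\ge1$.
\end{theorem}

\begin{proof}
By \eqref{eq:main}, $\E|P|^{2s}\le\Gamma(1+ms)/(m!)^s$ for $s\ge1$, with equality at $s=1$. Compare the right derivatives at $s=1$, using $\Gamma'(m+1)/\Gamma(m+1)=1+\frac12+\dots+\frac1m-\gamma$. The resulting bound equals $\E[T\log T]$ for $T=|Z|^{2m}/m!$. It is therefore approached by the normalised polynomials $(z_1+\dots+z_n)^m$ as $n\to\infty$, by the argument leading to \eqref{eq:lower}.
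\end{proof}

The bound is $m-\frac12\log(2\pi m/e)+O(1/m)$, while \eqref{eq:Bayart} gives $m$.

\begin{remark}
By Stirling's formula,
\[
\|Z^m\|_s=\Big(\frac{ms}{2e}\Big)^{m/2}m^{\frac1{2s}}\,(\pi s)^{\frac1{2s}}\,e^{\vartheta(ms/2)/s},
\]
where $\vartheta$ is positive and decreasing. The last two factors decrease in $s\ge1$. Hence the identity $B_m(p,q)=G_m(p,q)$ implies \eqref{eq:DP}, with no additional constant, and so \eqref{eq:DP} holds in the ranges of Theorem \ref{thm:main} and Corollary \ref{cor:quad}. Outside these ranges we do not know whether $B_m(p,q)=G_m(p,q)$ for $m\ge2$ and $1\le p<q$. A natural next case is $B_3(1,2)$.
\end{remark}

\end{document}
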